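\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\D{{\bf D}}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cR{\mathcal R}

\title[Hyponormal adjoints]{Composition operators whose adjoints are hyponormal but not subnormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Cowen and Kriete, a sufficiently regular self-map of the disc whose composition operator on $H^2$ has a subnormal adjoint is linear fractional. The question whether a hyponormal adjoint is always subnormal goes back to their work. I answer it negatively, with a quadratic polynomial for which even all the powers of the adjoint are hyponormal. I also determine exactly in which analytic directions an affine map can be perturbed, keeping its fixed point and multiplier, without losing hyponormality. On weighted Bergman spaces every such direction is allowed.
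\end{abstract}

\maketitle

\section{Introduction}

A bounded operator $T$ on a Hilbert space is called subnormal if it is the restriction of a normal operator to an invariant subspace, and hyponormal if $\|T^*f\|\leq\|Tf\|$ for all $f$. The first property implies the second. A holomorphic self-map $\varphi$ of the unit disc $\D$ defines a bounded operator
$$C_\varphi f=f\circ\varphi$$
on the Hardy space $H^2$, see \cite{CM}. For the affine maps $\varphi(z)=1-s+sz$, with $0<s<1$, the adjoint $C_\varphi^*$ is subnormal, and this is the basis of Cowen's proof that the Ces\`aro operator is subnormal \cite{C1}.

Cowen and Kriete \cite{CK} proved that if $C_\varphi^*$ is hyponormal, then either $\varphi(z)=az$, or the Denjoy-Wolff point of $\varphi$ lies on the unit circle and the angular derivative $s$ at this point satisfies $0<s<1$. In the second case one can assume that this point is $1$ and define a function $r$ by
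\begin{equation}\label{param}
\frac{s}{1-\varphi(z)}=\frac1{1-z}-r(z).
\end{equation}
In this notation their main theorem says that, when $\varphi'$ is continuous up to the circle near $1$, the operator $C_\varphi^*$ is subnormal if and only if $r$ is a constant in $[0,(1-s)/2]$. In particular $\varphi$ is then linear fractional.

This leaves the problem, which goes back to \cite{CK}, of deciding whether hyponormality of $C^*_\varphi$ already implies subnormality. Hyponormality has been studied further, see \cite{S}, \cite{De} and \cite[Ch. 8]{CM}, but as far as I know no hyponormal adjoint has been found outside the list above. I show in this paper that there are many. An explicit example is
\begin{equation}\label{example}
\varphi(z)=\frac{89+12z-z^2}{100},
\end{equation}
for which every power of $C_\varphi^*$ is hyponormal, although $C_\varphi^*$ is not subnormal (Theorem \ref{quadratic}).

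More generally, suppose that $(r(z)-r(1))/(1-z)$ is bounded. I prove that if $C_\varphi^*$ is hyponormal then $r(1)$ is real and
\begin{equation}\label{nec}
\|r\|_{H^2}^2\leq(1-s)\,r(1).
\end{equation}
Conversely, an inequality of the same form, with a stronger norm and a smaller constant, implies hyponormality (Theorem \ref{main}). After the nonlinear change of parameter (\ref{param}), the symbols in question therefore lie between two infinite dimensional convex sets, whereas those with a subnormal adjoint form a segment. Since the two norms differ, this is not a description of all such symbols, but it decides the question for small analytic perturbations of the affine maps (Corollary \ref{directions}). I also treat the standard weighted Bergman spaces, where the condition on $r(1)$ disappears.

The plan is the following. In section 2, I transfer the problem to a half-plane, give a criterion for hyponormality which involves both $\varphi$ and its inverse, and use the Koenigs linearisation to rule out subnormality. Section 3 contains estimates for mappings of half-planes which are nearly affine at infinity. They are applied to the Hardy space in section 4 and to the Bergman spaces in section 5.

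\section{Preliminaries}

\subsection{Function spaces on half-planes}

\subsubsection{Hardy and Bergman spaces}
Fix $\gamma\geq1$ and let $\cH_\gamma$ be the Hilbert space of functions on $\D$ with reproducing kernel $(1-z\bar z')^{-\gamma}$. Thus $\cH_1=H^2$, and for $\gamma>1$ one gets the Bergman space with weight $(1-|z|^2)^{\gamma-2}$.

For real $a$ let $\Pi_a=\{\zeta\,|\,\Re\zeta>a\}$ and let $E_a$ be the space of functions on $\Pi_a$ of the form
\begin{equation}\label{laplace}
f(\zeta)=\int_0^\infty F(\xi)e^{-\zeta\xi}d\xi,\qquad
\|f\|_a^2=\Gamma(\gamma)\int_0^\infty|F(\xi)|^2e^{-2a\xi}\xi^{1-\gamma}d\xi<\infty .
\end{equation}
Its reproducing kernel is $(\zeta+\bar w-2a)^{-\gamma}$. By Plancherel's formula $\|f\|_a^2=\int|f|^2dm_a$, where $m_a$ is the measure $dy/2\pi$ on the line $\zeta=a+iy$ if $\gamma=1$, and a constant multiple of $(x-a)^{\gamma-2}dx\,dy$ on $\Pi_a$ if $\gamma>1$. By the Paley-Wiener theorem and its Bergman version \cite{DGM}, $E_a$ is the whole Hardy, or weighted Bergman, space of $\Pi_a$.

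The translation $J_af=f(a+\cdot)$ is unitary from $E_a$ onto $E_0$. For $c<1/2$ one has $E_c\subset E_{1/2}\subset E_{1-c}$, and (\ref{laplace}) gives
\begin{equation}\label{pairing}
\langle f,g\rangle_{1/2}=\langle J_{1-c}f,J_cg\rangle_0\qquad\text{for } f\in E_{1/2},\ g\in E_c.
\end{equation}

\subsubsection{Composition operators}\label{transfer}
The variable $\zeta=1/(1-z)$ maps $\D$ onto $\Pi_{1/2}$, and $1-z\bar z'=(\zeta+\bar\zeta'-1)/\zeta\bar\zeta'$. Hence $f\mapsto\zeta^\gamma f$ is unitary from $E_{1/2}$ onto $\cH_\gamma$. Let $\varphi$ be a self-map of $\D$ written as in (\ref{param}), with $0<s<1$. We regard $r$ as a function of $\zeta$. In this variable $\varphi$ becomes
$$\Phi(\zeta)=N(\zeta)/s,\qquad\text{where } N(\zeta)=\zeta-r(\zeta),$$
and $s^{\gamma/2}C_\varphi$ becomes the operator
\begin{equation}\label{V}
Vf=s^{\gamma/2}(\Phi/\zeta)^\gamma f\circ\Phi
\end{equation}
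on $E_{1/2}$. One has $V=U_NS$, with
$$U_Nf=(N/\zeta)^\gamma f\circ N,\qquad Sf(\zeta)=s^{-\gamma/2}f(\zeta/s).$$
The dilation $S$ is unitary from $E_a$ onto $E_{sa}$ for every $a$.

\subsection{A criterion for hyponormality}
The next lemma is a variant of Douglas' principle relating majorisation and range inclusion \cite{Do}. It allows us to work with the inverse of $V$ instead of its adjoint.

\begin{lemma}\label{criterion}
Let $V$ be a bounded operator on $E_{1/2}$, let $c<1/2$ and let $Q$ be a bounded nonnegative Hermitian form on $E_0$. Assume that
\begin{enumerate}
\item $\|Vf\|_{1/2}^2\leq\|f\|_{1-c}^2-Q(J_{1-c}f)$ for all $f\in E_{1/2}$,
\item every $g\in E_c$ is equal to $Vh$ for some $h\in E_{1/2}$ with $\|h\|_{1/2}^2\leq\|g\|_c^2+Q(J_cg)$.
\end{enumerate}
Then $V^*$ is hyponormal.
\end{lemma}
\begin{proof}
Write $Q(u)=\langle Bu,u\rangle_0$ with $B\geq0$. Given $f\in E_{1/2}$, put $u=J_{1-c}f$ and $m=\langle u,(1+B)^{-1}u\rangle_0$, and define $g\in E_c$ by $J_cg=(1+B)^{-1}u$. The function $h$ given by (2) satisfies $\|h\|^2_{1/2}\leq m$, so by (\ref{pairing})
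$$m=\langle f,Vh\rangle_{1/2}\leq\|V^*f\|_{1/2}\sqrt m.$$
Since $(1+B)^{-1}\geq1-B$, we get $\|V^*f\|^2_{1/2}\geq m\geq\|u\|_0^2-Q(u)\geq\|Vf\|_{1/2}^2$.
\end{proof}

\subsection{Subnormality and the Koenigs function}
For $\gamma=1$ the following statement is contained in the theorem of Cowen and Kriete. We give a proof valid for all $\gamma$ which, like theirs, rests on moment sequences.

\begin{proposition}\label{subnormal}
Let $\varphi$ be a self-map of $\D$, holomorphic near $1$, with $\varphi(1)=1$ and $\varphi'(1)=s\in\,]0,1[$. If $C_\varphi^*$ is subnormal on $\cH_\gamma$, then $\varphi$ is linear fractional.
\end{proposition}
\begin{proof}
By Koenigs' theorem there is a function $p$, holomorphic near $0$, with $p(0)=1$, such that $P(x)=xp(1/x)$ satisfies $\Phi(P(x))=P(x/s)$ near $\infty$. For large $x>0$ let $K_x\in\cH_\gamma$ be the kernel at the point $\zeta=P(x)$, so that $C_\varphi^*K_x=K_{x/s}$. Put $\bar p(u)=\overline{p(\bar u)}$ and define $L_j(x,y)$, for $x,y>0$, by the Taylor expansion
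$$\left(\frac{xy\,p(t/x)\,\bar p(t/y)}{xp(t/x)+y\bar p(t/y)-t}\right)^\gamma=\sum_{j\geq0}L_j(x,y)t^j.$$
The function $L_j$ is homogeneous of degree $\gamma-j$. If $x,y$ are large the radius of convergence exceeds $1$, and for $0<t\leq1$ the sum is $t^\gamma\langle K_{y/t},K_{x/t}\rangle$. Hence, for a finite sum $v=\sum a_iK_{x_i}$ with large $x_i$,
$$s^{\gamma n}\|C_\varphi^{*n}v\|^2=\sum_{j\geq0}s^{jn}\sum_{i,k}\bar a_ia_kL_j(x_i,x_k).$$
The right side is the $n$th moment of a finite signed measure carried by the points $s^j$. By subnormality the left side is the $n$th moment of a positive measure with compact support. The two measures coincide, so each $L_j$ is a positive semidefinite kernel, on the whole of $]0,\infty[$ by homogeneity. In particular
\begin{equation}\label{CS}
|L_j(x,1)|\leq x^{(\gamma-j)/2}L_j(1,1).
\end{equation}

Taking $y=1$ and $t=xu$ one finds $L_j(x,1)=x^{\gamma-j}W_j(x)$ for small $x$, where
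$$W(x,u)=p(u)^\gamma\left(1+x\,\frac{p(u)-u}{\bar p(xu)}\right)^{-\gamma}=\sum_jW_j(x)u^j$$
is holomorphic near $(0,0)$. By (\ref{CS}), $W_j(x)=O(x^{(j-\gamma)/2})$ as $x\to0^+$. Therefore $W(0,u)=p^\gamma$ is a polynomial $R$ of degree at most $\gamma$, and $\partial_xW(0,u)=-\gamma R\cdot(p-u)$ is also a polynomial. It follows that $p$ is rational. Comparing residues in $\gamma p'/p=R'/R$, we see that $p$ is a polynomial and $\gamma\deg p=\deg R\leq\gamma$. Thus $P$ is affine, and so is $\Phi$.
\end{proof}

\section{Mappings of half-planes which are nearly affine}

\subsection{An estimate by harmonic majorants}
In this subsection $\gamma=1$. For $A>0$ and $u\in E_0$ let
$$\cP_A(u)=\frac1\pi\int_{\bf R}|u(it)|^2\frac{A}{A^2+t^2}\,dt .$$
Comparison of the Poisson kernels gives
\begin{equation}\label{harnack}
\cP_{A'}\leq(A/A')\,\cP_A\qquad\text{for }0<A'\leq A.
\end{equation}
The norm of a composition operator on the Hardy space of a half-plane is determined by the derivative of the symbol at infinity \cite{EJ}. We need a second term in this estimate, which we get from Littlewood's subordination argument.

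\begin{lemma}\label{majorant}
Let $\theta:\overline{\Pi}_{1/2}\to\Pi_b$ be continuous and holomorphic in $\Pi_{1/2}$, with $\theta(1)$ real and $\theta(\zeta)-\mu\zeta$ bounded for some $\mu>0$. Suppose that, for some real $\kappa$,
$$|\theta(\zeta)|^2\leq\mu^2(|\zeta|^2+\kappa)\qquad\text{when }\Re\zeta=1/2.$$
Then for $f\in E_b$ the function $h=\mu^{-1/2}(\theta/\zeta)f\circ\theta$ belongs to $E_{1/2}$ and
$$\|h\|_{1/2}^2\leq\|f\|_b^2+\mu\kappa\,\cP_{\theta(1)-b}(J_bf).$$
\end{lemma}
\begin{proof}
Let $e_t(\zeta)=1/(\theta(\zeta)-b-it)$. Since $|f|^2$ is majorised by its Poisson integral,
\begin{equation}\label{poisson}
|f(\theta(\zeta))|^2\leq\frac1\pi\int_{\bf R}|f(b+it)|^2\,\Re e_t(\zeta)\,dt .
\end{equation}
For fixed $t$ the function $e_t$ is continuous on $\overline\Pi_{1/2}$ and equal to $1/(\mu\zeta)+O(|\zeta|^{-2})$. The formulas of Cauchy and Poisson give
$$\int\Re e_t\,dm_x=\frac1{2\mu}\quad\text{for }x\geq\tfrac12,\qquad\int\frac{\Re e_t}{|\zeta|^2}\,dm_{1/2}=\Re e_t(1).$$
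By the first identity $f\circ\theta\in E_{1/2}$, hence $h\in E_{1/2}$. On the boundary line one has $|h|^2\leq\mu(1+\kappa|\zeta|^{-2})|f\circ\theta|^2$, where the factor in brackets is nonnegative. It remains to insert (\ref{poisson}) and to use the two identities.
\end{proof}

\subsection{Conformal mappings close to the identity}
For $a>0$ let $\cR_a$ be the space of functions
$$r(\zeta)=\tau+q(\zeta)/\zeta,$$
where $\tau\in{\bf C}$ and $q$ is bounded and holomorphic in $\Pi_a$, with the norm $|r|_a=|\tau|+\sup|q|$. We always write $N(\zeta)=\zeta-r(\zeta)$.

\begin{lemma}\label{inverse}
Let $0<a'<a$. If $|r|_{a'}$ is small enough, there is a map $M(v)=v-\tilde r(v)$ with $\tilde r\in\cR_a$, $\tilde r(\infty)=-\tau$ and $|\tilde r|_a\leq2|r|_{a'}$, such that $M(N(\zeta))=\zeta$ whenever $\zeta\in\Pi_{a'}$ and $N(\zeta)\in\Pi_a$.
\end{lemma}
\begin{proof}
We can assume that $|r(\zeta)|<\min(a',a-a')$ on $\Pi_{a'}$. For $v\in\Pi_a$, every solution of $N(\zeta)=v$ lies in the disc $|\zeta-v|<a-a'$. By Rouch\'e's theorem there is exactly one, $M(v)$, and it is simple, so $M$ is holomorphic. Finally $\tilde r=-\tau-q(M)/M$ and $|v/M(v)|\leq2$.
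\end{proof}

In the rest of this section $a,\delta>0$ are fixed, $r\in\cR_a$, and $\eta=|r|_a$ is so small that $|\tau|+\sup|q|/a\leq\min(a,\delta)/4$. The constants, denoted by $C$, do not depend on $r$ or $f$. For $f\in E_{a-\delta}$ we put
$$g(\zeta)=f(\zeta-\tau),\qquad\Lambda^2=\|f\|^2_{a-\delta}-\|f\|^2_{a-\delta/2},\qquad\rho=\|g/\zeta\|_a.$$
Since $\xi^je^{-\delta\xi}\leq C(1-e^{-\delta\xi})$ for $j=1,2$, one has, with $F$ as in (\ref{laplace}),
\begin{equation}\label{slack}
\int_0^\infty\xi^j|F(\xi)|^2e^{-2b\xi}\xi^{1-\gamma}d\xi\leq C\Lambda^2\qquad\text{for }j=1,2\text{ and }b\geq a-\delta/2.
\end{equation}
In particular $\|f'\|_b\leq C\Lambda$ for these values of $b$.

\begin{lemma}\label{expansion}
For every $\gamma\geq1$ one has $U_Nf\in E_a$ and
$$\|U_Nf\|_a^2\leq\|f\|_{a-\delta}^2-\Lambda^2-2\gamma\int\Re(r/\zeta)|g|^2dm_a+C\eta\Lambda(\rho+\Lambda)+C\eta^2\rho^2.$$
\end{lemma}
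\begin{proof}
Let $D(\zeta)=\max_{|w|\leq\delta/4}|f'(\zeta+w)|$. By Cauchy's formula $D(\zeta)$ is at most twice the mean of $|f'|$ over the circle of centre $\zeta$ and radius $\delta/2$. By Minkowski's inequality and (\ref{slack}), the norm of $D$ in $L^2(m_x)$ is thus at most $C\Lambda$ for all $x\geq a$. One has
$$|f\circ N-g|\leq\eta D/|\zeta|.$$
As $N/\zeta$ is bounded, it follows that $U_Nf\in E_a$ and, by the Cauchy-Schwarz inequality,
$$\|U_Nf\|_a^2\leq\int|N/\zeta|^{2\gamma}|g|^2dm_a+C\eta\Lambda(\rho+\Lambda).$$
To conclude, use $|N/\zeta|^{2\gamma}\leq1-2\gamma\Re(r/\zeta)+C\eta^2|\zeta|^{-2}$ and $\|g\|_a^2\leq\|f\|^2_{a-\delta/2}=\|f\|_{a-\delta}^2-\Lambda^2$.
\end{proof}

In the Hardy space $\Lambda$ controls the oscillation of $f$ but not its values, and one point evaluation survives.

\begin{lemma}\label{hardy}
Let $\gamma=1$ and fix a real number $x_0>a-\delta$. If $\tau$ is real and $\eta$ is small enough, then for all $f\in E_{a-\delta}$
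$$\|U_Nf\|_a^2\leq\|f\|_{a-\delta}^2-(\tau-C\eta^2)|f(x_0)|^2.$$
\end{lemma}
\begin{proof}
Let $A=f(x_0)$. The Cauchy-Schwarz inequality in (\ref{laplace}) gives
$$|g(a)-A|^2\leq\Lambda^2\int_0^\infty\frac{(e^{-(a-\tau)\xi}-e^{-x_0\xi})^2}{e^{-2(a-\delta)\xi}(1-e^{-\delta\xi})}\,d\xi\leq C\Lambda^2,$$
and Hardy's inequality gives
$$\int_{\bf R}\frac{|g(a+iy)-g(a)|^2}{y^2}\,dy\leq4\int_{\bf R}|g'(a+iy)|^2dy\leq C\Lambda^2.$$
Hence $\|(g-A)/\zeta\|_a\leq C\Lambda$ and $\rho\leq C(|A|+\Lambda)$.

Since $\tau$ is real, on the line $\Re\zeta=a$ one has
$$2\Re(r/\zeta)=2a\tau|\zeta|^{-2}+2\Re(q/\zeta^2).$$
This function is bounded in modulus by $C\eta|\zeta|^{-2}$, and its integral against $m_a$ is $\tau$, because the integral of $q/\zeta^2$ vanishes by Cauchy's theorem. Using $\big||g|^2-|A|^2\big|\leq|g-A|(2|A|+|g-A|)$ we obtain
$$2\int\Re(r/\zeta)|g|^2dm_a\geq\tau|A|^2-C\eta\Lambda(|A|+\Lambda).$$
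Lemma \ref{expansion} now yields
$$\|U_Nf\|_a^2\leq\|f\|_{a-\delta}^2-\tau|A|^2-(1-C\eta)\Lambda^2+C\eta\Lambda|A|+C\eta^2|A|^2 .$$
The claim follows for $C\eta\leq1/2$, since $C\eta\Lambda|A|\leq\frac12\Lambda^2+\frac12C^2\eta^2|A|^2$.
\end{proof}

\section{Hyponormal adjoints on the Hardy space}

In this section $\gamma=1$.

\subsection{A quadratic polynomial}
The polynomial (\ref{example}) satisfies $1-\varphi=s(1-z)+s^2(1-z)^2$ with $s=1/10$. Thus
$$N(\zeta)=\frac{\zeta^2}{\zeta+s},\qquad r(\zeta)=\frac{s\zeta}{\zeta+s},\qquad\Phi=10N.$$
On $\Pi_0$ one has $|r|<s$, hence $\Re\Phi(\zeta)>10\,\Re\zeta-1$. In particular $\varphi$ maps $\D$ into itself. We shall use the function
\begin{equation}\label{defect}
d(\zeta)=|\zeta|^2-s^2|\Phi(\zeta)|^2=s(2\Re\zeta+s)\frac{|\zeta|^2}{|\zeta+s|^2},
\end{equation}
which is positive on $\Pi_0$. Fix $n\geq1$. We are going to apply Lemma \ref{criterion} to $V^n$, which is the operator (\ref{V}) associated with $s^n$ and the iterate $\Phi_n$.

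\subsubsection{}
On $\overline\Pi_{1/2}$ the function $\Phi_n(\zeta)-10^n\zeta$ is bounded, and by induction
$$\Re\Phi_n>\ell,\qquad\text{where }\ell=\frac{7\cdot10^n+2}{18}.$$
For $\Re\zeta=1/2$ one has
$$|\zeta|^2-s^{2n}|\Phi_n(\zeta)|^2=\sum_{k=0}^{n-1}s^{2k}d(\Phi_k(\zeta))\geq d(\zeta)\geq\frac{11}{100}\cdot\frac{25}{36}=\frac{11}{144}.$$
Lemma \ref{majorant}, with $\mu=10^n$, gives
\begin{equation}\label{forward}
\|V^nf\|_{1/2}^2\leq\|f\|_\ell^2-\tfrac{11}{144}10^n\,\cP_A(J_\ell f),\qquad A=\Phi_n(1)-\ell.
\end{equation}

\subsubsection{}
For $v\in\Pi_0$ the quadratic equation $N(\zeta)=v$ has the root
$$M(v)=\tfrac12\big(v+\sqrt v\,\sqrt{v+4s}\big)\in\Pi_0.$$
The other root is not in $\Pi_0$, since the reciprocals of the roots add up to $-1/s$. Therefore $\Psi(w)=M(sw)$ is a self-map of $\Pi_0$ with $\Phi\circ\Psi={\rm id}$ on $\Pi_0$ and $\Psi\circ\Phi={\rm id}$ on $\Pi_{1/2}$, and $|\Psi(w)-sw|<s$. In particular $\Psi_n(w)-s^nw$ is bounded, and $\Psi$ maps the strip $0<\Re w\le1/2$ into the strip $0<\Re\zeta<3/20$, where $d\leq1/25$ by (\ref{defect}). Since $|\Psi(w)|^2-s^2|w|^2=d(\Psi(w))$, we get for $\Re w=1/2$
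$$|\Psi_n(w)|^2-s^{2n}|w|^2\leq\frac1{25(1-s^2)}=\frac4{99}.$$
Let $g\in E_{1-\ell}$ and $h=s^{-n/2}(\Psi_n/\zeta)\,g\circ\Psi_n$. Lemma \ref{majorant}, with $\mu=s^n$ and $b=1-\ell<0$, shows that $h\in E_{1/2}$ and
\begin{equation}\label{backward}
\|h\|_{1/2}^2\leq\|g\|_{1-\ell}^2+\tfrac4{99}10^n\,\cP_{A'}(J_{1-\ell}g),\qquad A'=\Psi_n(1)+\ell-1.
\end{equation}
Moreover $V^nh=g$.

\subsubsection{}
It remains to compare the last terms of (\ref{forward}) and (\ref{backward}). From $\Phi(1)=100/11$ and $10x-1\leq\Phi(x)\leq10x$ for $x>0$ we get
$$\frac{8\cdot10^n+1}9\leq\Phi_n(1)\leq\frac{10}{11}\,10^n,$$
while $0<\Psi_n(1)<1$. Consequently
$$\frac3{10}\leq\frac{A'}{10^n}\leq\frac25,\qquad\frac12\leq\frac A{10^n}\leq\frac{10}{11}-\frac7{18}=\frac{103}{198},$$
so that $1\leq A/A'\leq7/4$. As $\frac74\cdot\frac4{99}<\frac{11}{144}$, inequality (\ref{harnack}) shows that the hypotheses of Lemma \ref{criterion} hold with $c=1-\ell$ and $Q=\frac{11}{144}10^n\cP_A$. Together with Proposition \ref{subnormal} this proves:

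\begin{theorem}\label{quadratic}
Let $\varphi(z)=(89+12z-z^2)/100$. Every power of $C_\varphi^*$ is hyponormal on $H^2$, but $C_\varphi^*$ is not subnormal.
\end{theorem}

\subsection{General symbols}
We now let $s$ be any number in $]0,1[$.

\subsubsection{A sufficient condition}\label{direct}
Since $(1-s)^2>0$, we can fix $c$ with $1-1/(2s)<c<s/2$. Equivalently,
\begin{equation}\label{room}
s(1-c)<1/2\qquad\text{and}\qquad c<s/2.
\end{equation}
Let $r\in\cR_{s/4}$ and suppose that $\eta=|r|_{s/4}$ is small, in terms of $s$ only. Then $N(\Pi_{1/2})\subset\Pi_{s/2}$, so (\ref{param}) defines a self-map of $\D$. Let $M$ be given by Lemma \ref{inverse} with $a'=s/4$ and $a=s/2$. For $g\in E_c$, Lemma \ref{expansion} shows that $U_Mg\in E_{s/2}$. Therefore
\begin{equation}\label{preimage}
h=S^{-1}U_Mg\in E_{1/2},\qquad Vh=U_NU_Mg=g,\qquad\|h\|_{1/2}=\|U_Mg\|_{s/2}.
\end{equation}

Assume now that $\tau$ is real and nonnegative. Apply Lemma \ref{hardy} to $N$ and $Sf$, with $a=1/2$, $a-\delta=s(1-c)$ and $x_0=s(2-c)$. Apply it also to $M$ and $g$, with $a=s/2$, $a-\delta=c$ and $x_0=c+1$. In both cases $\delta>0$ by (\ref{room}). We obtain, with $C$ depending only on $s$,
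\begin{align*}
\|Vf\|^2_{1/2}&\leq\|f\|_{1-c}^2-s^{-1}(\tau-C\eta^2)\,|(J_{1-c}f)(1)|^2,\\
\|h\|^2_{1/2}&\leq\|g\|_c^2+(\tau+C\eta^2)\,|(J_cg)(1)|^2.
\end{align*}
Lemma \ref{criterion}, with $Q(u)=(\tau+C\eta^2)|u(1)|^2$, shows that $V^*$ is hyponormal as soon as $C(1+s)\eta^2\leq(1-s)\tau$. An inequality $\eta^2\leq\varepsilon\tau$ implies $\eta\leq\varepsilon$, so for small $\varepsilon=\varepsilon(s)$ it implies all the assumptions made here.

\subsubsection{A necessary condition}\label{converse}
Conversely, let $\varphi$ be a self-map of $\D$ with $r\in\cR_{1/2}$, and suppose that $V^*$ is hyponormal. The number $\tau$ is now allowed to be complex. Let $k_w(\zeta)=1/(\zeta+\bar w-1)$ be the reproducing kernel of $E_{1/2}$. For $x>0$ and large $R$ put $f_x=Rx\,k_{Rx}$. We compute the limit of $\langle(VV^*-V^*V)f_x,f_y\rangle$ as $R\to\infty$, for fixed $x,y>0$.

Since $V^*k_w=s^{1/2}\,\overline{\Phi(w)/w}\;k_{\Phi(w)}$, one has
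\begin{equation}\label{gram1}
\begin{aligned}
\langle V^*f_x,V^*f_y\rangle&=\frac{\overline{N(Rx)}\,N(Ry)}{\overline{N(Rx)}+N(Ry)-s}\\
&=\frac{Rxy}{x+y}-\frac{\tau x+\bar\tau y}{x+y}+(s+2\Re\tau)\frac{xy}{(x+y)^2}+o(1).
\end{aligned}
\end{equation}
On the other hand $Vf_x=(1-r/\zeta)\,s^{1/2}Rx/(N+sRx-s)$. Put
$$g_x=\frac{s^{1/2}Rx}{\zeta-\tau+sRx-s}=s^{1/2}Rx\,k_{w_x},\qquad w_x=sRx+1-s-\bar\tau.$$
Uniformly in $\Pi_{1/2}$, for large $R$,
$$|g_x|\leq\frac{CR}{R+|\zeta|},\qquad|Vf_x-(1-r/\zeta)g_x|\leq\frac{CR}{|\zeta|(R+|\zeta|)^2}.$$
Replacing $Vf_x$ and $Vf_y$ by $(1-r/\zeta)g_x$ and $(1-r/\zeta)g_y$ therefore changes their inner product by $O(R^{-1}\log R)$. The reproducing property gives
\begin{align*}
\langle g_x,g_y\rangle&=\frac{Rxy}{x+y}-\frac{1-2s-2\Re\tau}s\,\frac{xy}{(x+y)^2}+o(1),\\
\langle(r/\zeta)g_x,g_y\rangle&=\frac{\tau x}{s(x+y)}+o(1).
\end{align*}
Finally $g_x$ tends boundedly to $s^{-1/2}$, so $\langle(r/\zeta)g_x,(r/\zeta)g_y\rangle$ tends to $s^{-1}\|r/\zeta\|^2_{1/2}=s^{-1}\|r\|^2_{H^2}$. Comparing with (\ref{gram1}) we find that $s\langle(VV^*-V^*V)f_x,f_y\rangle$ converges to
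$$\alpha+i\beta\,\frac{x-y}{x+y}+\frac{4\sigma xy}{(x+y)^2},$$
where $\sigma$ is a real constant and
$$\alpha=(1-s)\Re\tau-\|r\|_{H^2}^2,\qquad\beta=(1-s)\Im\tau.$$

By hyponormality this limit is a positive semidefinite kernel on $]0,\infty[$. Evaluate it at the points $T,T^2,\ldots,T^m$ and let $T\to\infty$. The matrix
$$\big(\alpha+i\beta\,{\rm sgn}(j-k)+\sigma\delta_{jk}\big)_{1\leq j,k\leq m}$$
is thus positive semidefinite for every $m$. Testing it on the constant vector and on the vectors $(e^{\pm2\pi ij/m})_j$ we get, for $m\geq3$,
$$\alpha m^2+\sigma m\geq0,\qquad|\beta|\,m\cot(\pi/m)\leq\sigma m.$$
Letting $m\to\infty$ gives $\alpha\geq0$ and $\beta=0$, which is (\ref{nec}).

\subsection{}
Let us state these results in the disc. The half-plane $\Pi_{s/4}$ corresponds to the disc $\Delta_s$ of centre $1-2/s$ and radius $2/s$, which contains $\D$ and is tangent to it at $1$.

\begin{theorem}\label{main}
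Let $0<s<1$, and let $\varphi$ be given by (\ref{param}) with $r(z)=\tau+(1-z)q(z)$, where $q$ is bounded and holomorphic in $\D$.
\begin{enumerate}
\item If $\varphi(\D)\subset\D$ and $C_\varphi^*$ is hyponormal on $H^2$, then $\tau$ is real and
$$\|r\|_{H^2}^2\leq(1-s)\tau.$$
\item There is $\varepsilon(s)>0$ such that, if $\tau$ is real, $q$ is holomorphic in $\Delta_s$ and
$$\big(|\tau|+\sup_{\Delta_s}|q|\big)^2\leq\varepsilon(s)\tau,$$
then $\varphi(\D)\subset\D$ and $C_\varphi^*$ is hyponormal on $H^2$. If in addition $q$ is holomorphic near $1$ and not identically zero, then $C_\varphi^*$ is not subnormal.
\end{enumerate}
\end{theorem}

The last assertion comes from Proposition \ref{subnormal}, since $\varphi$ is linear fractional only when $r$ is constant.

\begin{corollary}\label{directions}
Let $\chi\not\equiv0$ be holomorphic near $\overline\Delta_s$, for instance a polynomial, with $\chi(1)=\chi'(1)=0$, and let
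$$\varphi_t(z)=1-s+sz+t\chi(z).$$
For all sufficiently small $t>0$, the map $\varphi_t$ sends $\D$ into itself, and $C_{\varphi_t}^*$ is hyponormal on $H^2$ if and only if $\chi''(1)$ is real and strictly negative.
\end{corollary}
\begin{proof}
Write $\chi=s(1-z)^2\chi_1$. Then $r=-t\chi_1/(1-t(1-z)\chi_1)$ is not identically zero, $|r|_{s/4}=O(t)$, and $\tau=-t\chi''(1)/2s$. For small $t$ we have a self-map by section \ref{direct}. If $\chi''(1)<0$, the inequality in (2) holds for small $t$. Otherwise the conclusion of (1) fails.
\end{proof}

\section{The case of Bergman spaces}

Let now $\gamma>1$. For subnormal adjoints in this setting see \cite{C2}, \cite{R}. The difference with the Hardy space is that $\Lambda$ now controls all the error terms of Lemma \ref{expansion}.

\begin{lemma}\label{bergman}
Let $a,\delta>0$ and $r\in\cR_a$. If $\eta=|r|_a$ is small enough, then $\|U_Nf\|_a\leq\|f\|_{a-\delta}$ for all $f\in E_{a-\delta}$.
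\end{lemma}
\begin{proof}
The functions $g$ and $g/\zeta$ are the Laplace transforms of $G(\xi)=F(\xi)e^{\tau\xi}$ and of $\int_0^\xi G$. Put $B(\xi)=|G(\xi)|e^{-a\xi}$, so that $e^{-a\xi}|\int_0^\xi G|\leq\int_0^\xi B$. Since $\gamma>1$, we have Hardy's inequality
$$\int_0^\infty\Big(\int_0^\xi B\Big)^2\xi^{-\gamma}d\xi\leq\frac4{(\gamma-1)^2}\int_0^\infty B(\xi)^2\xi^{2-\gamma}d\xi .$$
Combined with the Cauchy-Schwarz inequality and the case $j=1$ of (\ref{slack}), it gives
$$|\langle g/\zeta,g\rangle_a|\leq\Gamma(\gamma)\int_0^\infty B(\xi)\Big(\int_0^\xi B\Big)\xi^{1-\gamma}d\xi\leq C\Lambda^2.$$
As $a|\zeta|^{-2}\leq\Re(1/\zeta)$ on $\Pi_a$, this implies $\rho^2\leq C\Lambda^2$, and then
$$\Big|\int\Re(r/\zeta)|g|^2dm_a\Big|\leq\eta|\langle g/\zeta,g\rangle_a|+\eta\rho^2\leq C\eta\Lambda^2.$$
By Lemma \ref{expansion}, $\|U_Nf\|_a^2\leq\|f\|_{a-\delta}^2-(1-C\eta)\Lambda^2$.
\end{proof}

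The construction (\ref{preimage}) is valid for every $\gamma$ and for complex $\tau$. Using Lemma \ref{bergman} in place of Lemma \ref{hardy} in section \ref{direct}, we get $\|Vf\|_{1/2}\leq\|f\|_{1-c}$ and $\|h\|_{1/2}\leq\|g\|_c$. Lemma \ref{criterion} applies with $Q=0$, and in view of Proposition \ref{subnormal} we have proved:

\begin{theorem}
Let $\gamma>1$ and $0<s<1$. There is $\varepsilon(s,\gamma)>0$ with the following property. Let $\tau\in{\bf C}$, let $q$ be holomorphic in $\Delta_s$, and suppose that
$$|\tau|+\sup_{\Delta_s}|q|\leq\varepsilon(s,\gamma).$$
Then formula (\ref{param}), with $r(z)=\tau+(1-z)q(z)$, defines a self-map $\varphi$ of $\D$, and $C_\varphi^*$ is hyponormal on $\cH_\gamma$. If in addition $q$ is holomorphic near $1$ and not identically zero, then $C_\varphi^*$ is not subnormal.
\end{theorem}

In particular, for small $t$, the maps $\varphi_t$ of Corollary \ref{directions} give hyponormal adjoints on $\cH_\gamma$ whatever the value of $\chi''(1)$.

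\end{document}
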